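\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=15cm,textheight=21cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathbb{M}}

\begin{document}

\title{Infinitely many sign-changing normalized solutions for a Gross--Pitaevskii type system on bounded domains:\\ large masses and the Sobolev critical case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the system
\[
-\Delta u_i+\la_iu_i=\sum_{j=1}^m\beta_{ij}u_j^2u_i,\qquad u_i\in H_0^1(\Omega),\qquad \int_\Omega u_i^2\,dx=c_i,\qquad i=1,\dots,m,
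\]
on a bounded domain $\Omega\subset\R^N$, $N=3,4$, with an arbitrary real symmetric matrix $(\beta_{ij})$. For couplings of general sign, solutions whose components all change sign were known only for small masses and in finite number. We prove that there are infinitely many for almost every mass vector, however large, including in the Sobolev critical dimension $N=4$. The exceptional masses form a null set on every ray. On Lipschitz domains we also show that, for almost every mass vector, the vectors $-(\la_1,\dots,\la_m)$ are asymptotically dense in the positive orthant. The proof differentiates a minimax level with respect to the masses and compares the derivative with the Morse index. The strict convexity of Weyl's law then locates all $m$ multipliers at once.

\medskip
\noindent\textbf{Key Words:} Gross--Pitaevskii equations; sign-changing normalized solutions; Sobolev critical exponent; Morse index; Weyl's law

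\smallskip
\noindent\textbf{Mathematics Subject Classification:} 35J50, 35B33, 35P30, 58E05
\end{abstract}

\section{Introduction and main results}

A mixture of $m$ Bose--Einstein condensates in a container $\Omega$ is modelled by the Gross--Pitaevskii equations
\[
-\mathrm{i}\,\partial_t\Phi_i=\Delta\Phi_i+\sum_{j=1}^m\beta_{ij}|\Phi_j|^2\Phi_i\ \text{ in }\Omega,\qquad \Phi_i=0\ \text{ on }\partial\Omega .
\]
The same equations govern incoherent beams in a Kerr medium, and their stationary states have been much studied since the work of Lin and Wei \cite{LW}. The flow preserves each integral $\int_\Omega|\Phi_i|^2dx$, which counts the particles of one species. Standing waves $\Phi_i=e^{\mathrm{i}\la_it}u_i(x)$ with given particle numbers solve
\begin{equation}\label{main}
\left\{
\begin{aligned}
&-\Delta u_i+\la_iu_i=\sum_{j=1}^m\beta_{ij}u_j^2u_i,\quad u_i\in H_0^1(\Omega),\\
&\int_\Omega u_i^2\,dx=c_i,\quad i=1,\dots,m,
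\end{aligned}\right.
\end{equation}
where $\vec c\in(0,\infty)^m$ is given and $\vec\la\in\R^m$ is unknown. Throughout the paper,
\begin{equation}\label{assumption}
N\in\{3,4\},\quad \Omega\subset\R^N\text{ is a bounded domain},\quad B=(\beta_{ij})\text{ is real and symmetric}.
\end{equation}
The entry $\mu_i=\beta_{ii}$ is the self-interaction of the $i$-th species. We put no condition on the signs or sizes of the entries. Solutions of \eqref{main} are the critical points of
\[
E(\vec u)=\tfrac12K(\vec u)-P(\vec u),\qquad K(\vec u)=\sum_{i=1}^m\int_\Omega|\nabla u_i|^2dx,\qquad P(\vec u)=\frac14\sum_{i,j=1}^m\beta_{ij}\int_\Omega u_i^2u_j^2\,dx,
\]
on the set $S_{\vec c}=\{\vec u\in H_0^1(\Omega,\R^m):\int_\Omega u_i^2dx=c_i\text{ for all }i\}$. The problem is $L^2$-supercritical, and it is Sobolev critical when $N=4$.

\begin{definition}
{\rm A solution $(\vec u,\vec\la)$ of \eqref{main} is \emph{sign-changing} if each of $u_1,\dots,u_m$ takes both signs. We write $\Sigma(\vec c)$ for the set of vectors $-\vec\la$ that arise from sign-changing solutions with masses $\vec c$.}
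\end{definition}

In the whole space, normalized solutions are usually found with the help of dilations; see \cite{J97} for one equation and \cite{BJS} for systems. On a bounded domain this tool is missing, and most results for focusing problems require small masses. Positive solutions of systems were obtained in that regime by Noris, Tavares and Verzini \cite{NTV19} and by Song and Zou \cite{SZ1}. In the defocusing and repulsive case, where $E$ is coercive, Tavares and Terracini \cite{TT} found infinitely many sign-changing solutions. For nonzero coefficients of arbitrary signs, the first sign-changing solutions of \eqref{main} are due to Liu, Song, Wu and Zou \cite{LSWZ}. For each $j$ they obtain $j$ such solutions, provided that $(\max_ic_i^2)/(\min_ic_i)$ lies below a threshold depending on $j$. Their result gives no information for large masses, and it does not give infinitely many solutions for any fixed mass vector.

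For a single equation these two restrictions also appear in \cite{SZ2,GW}. Pierotti and Verzini \cite{PV} showed that, below the Sobolev exponent, large masses force large Morse indices. Soave \cite{So} treated every mass in a ball for Sobolev subcritical powers. Very recently Wang and Chang \cite{WC} obtained infinitely many sign-changing solutions of the focusing scalar equation for every mass on Lipschitz domains, up to and including the Sobolev exponent. They combine a bound on the energy with a bound on the Morse index to show that the multiplier tends to $-\infty$.

For a system, the energy and the Morse index are two numbers, while $m$ multipliers have to be controlled. A solution of high energy and high index may have one rapidly oscillating component and all the others positive. The usual remedy is to keep a descending flow away from the cones of positive functions, as in \cite{LSWZ}. For $N=4$ this works below the compactness threshold, but at higher levels the negative part of a component may concentrate and disappear in the weak limit. We therefore control each multiplier separately.

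\medskip
Our main existence result is the following.

\begin{theorem}\label{thm1}
Assume \eqref{assumption} and let $\vec c\in(0,\infty)^m$. For almost every $t>0$, problem \eqref{main} with masses $t\vec c$ has a sequence of sign-changing solutions $(\vec u_j,\vec\la_j)$ such that
\[
\la_{j,i}\to-\infty\ \text{ for every }i=1,\dots,m,\qquad E(\vec u_j)\to+\infty .
\]
Moreover, problem \eqref{main} has such a sequence
\begin{itemize}
\item[(i)] for every $B$ and almost every $\vec c\in(0,\infty)^m$;
\item[(ii)] for every $\vec c\in(0,\infty)^m$ and almost every symmetric matrix $B$.
\end{itemize}
\end{theorem}

\begin{remark}
{\rm There is no condition on the size or the ratios of the masses, and none on the regularity of $\partial\Omega$. As far as we know, this is the first result giving infinitely many sign-changing solutions at fixed masses for a coupled system with general coefficients in the Sobolev critical dimension.}
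\end{remark}

\begin{remark}
{\rm We do not prove the result for every pair $(B,\vec c)$. The null set comes from a differentiation in the masses, and our method does not decide whether it is empty. We also do not treat the semi-nodal solutions of \cite{LSWZ}, in which some components are positive. For those, Theorem \ref{thm1} cannot hold for all matrices: if $B$ is diagonal, $\mu_m>0$ and $\Omega$ is a ball in $\R^3$, then the mass of a positive component $u_m$ is bounded \cite{NTV14}.}
\end{remark}

We next describe the multipliers. It is shown in \cite{LSWZ} that the bifurcation points of solutions with $m$ nontrivial components are the $m$-tuples of Dirichlet eigenvalues. These tuples fill the positive orthant asymptotically. The same is true of $\Sigma(\vec c)$ at fixed masses, far from the bifurcation regime.

\begin{theorem}\label{thm2}
Assume \eqref{assumption} and let $\Omega$ be Lipschitz. For almost every $\vec c\in(0,\infty)^m$,
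\[
\operatorname{dist}\big(\vec\omega,\Sigma(\vec c)\big)=o(|\vec\omega|)\qquad\text{as }|\vec\omega|\to\infty,\quad\vec\omega\in[0,\infty)^m .
\]
\end{theorem}

In each fixed direction there is a quantitative statement.

\begin{theorem}\label{thm3}
Assume \eqref{assumption} and let $\Omega$ be Lipschitz. Let $\vec\theta,\vec c_0\in(0,\infty)^m$ and put
\begin{equation}\label{line}
v_i=\theta_i^{N/2-1},\qquad \vec c(t)=\vec c_0+t\vec v,\quad t\in[0,1].
\end{equation}
There is $C>0$ with the following property. For almost every $t\in[0,1]$ and all sufficiently large $a$, problem \eqref{main} with masses $\vec c(t)$ has a solution such that
\[
|\vec\la+a\vec\theta|\le Ca^{15/16},
\]
and each of its components changes sign in every ball of radius $Ca^{-1/N}$ contained in $\Omega$.
\end{theorem}

Let us outline the proof. We truncate $E$, restrict it to a finite-dimensional space, and consider the minimax level $\ell(t)$ of a product cohomology class at masses $\vec c(t)$. The class is chosen so that, in the linear case, the $i$-th frequency would be about $a\theta_i$. Functions on which the nonlinearity is significant form a topologically small set, so $\ell(t)\approx\frac a2\vec c(t)\cdot\vec\theta$. Let $\vec\nu$ be the vector of frequencies of a critical point at this level. Roughly speaking, the Morse index gives the inequality
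\[
\sum_i(\nu_i)_+^{N/2}\le\sum_i(a\theta_i)^{N/2}\quad\text{for every }t,
\]
while the derivative of $\ell$ gives
\[
\vec v\cdot\vec\nu\ge\vec v\cdot a\vec\theta\quad\text{on average in }t .
\]
The hyperplane in the second inequality supports the convex set in the first one. Since $N/2>1$, it touches that set only at $a\vec\theta$. Hence $\vec\nu\approx a\vec\theta$ for most $t$, and this also shows that the truncation is inactive. Unlike a nodal property, a bound on the multipliers survives weak limits, and it forces every component to change sign.

Several ingredients are borrowed. The use of Galerkin approximations, weak limits and large multipliers follows Wang and Chang \cite{WC}. Estimating Morse indices by counting eigenvalues goes back to Bahri and Lions \cite{BL}, and the cohomological minimax values are in the spirit of \cite{FH,Vi}. Differentiating a minimax level in a parameter is Struwe's idea \cite{St}. Marques, Neves and Song \cite{MNS} combined it with a Weyl law in their work on minimal hypersurfaces. What we add is the convexity argument above, which recovers $m$ multipliers from one derivative and one index.

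\medskip
The paper is arranged as follows. Section \ref{sec2} constructs the minimax level and computes it to leading order. Section \ref{sec3} contains an abstract result on derivatives of such levels. In Section \ref{sec4} we locate the multipliers and remove the truncation. Theorems \ref{thm1} and \ref{thm3} are proved in Section \ref{sec5}, and Theorem \ref{thm2} in Section \ref{sec6}.

\medskip
We close the introduction with notation and three classical facts.
\begin{itemize}
\item We put $q=N/2$, $\bar\beta=\max_{i,j}|\beta_{ij}|$, $s_+=\max\{s,0\}$ and $\|w\|^2=\int_\Omega|\nabla w|^2dx$. Cohomology is singular cohomology with $\mathbb Z_2$ coefficients.
\item The Dirichlet eigenvalues of $-\Delta$ are $\Lambda_1\le\Lambda_2\le\cdots$, with $L^2$-orthonormal eigenfunctions $\phi_l$. We set $H_n=\operatorname{span}\{\phi_1,\dots,\phi_n\}$ and $\cN(\Lambda)=\#\{l:\Lambda_l\le\Lambda\}$.
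\item \emph{Weyl's law} \cite{FLW}. There is $W=W(\Omega)>0$ such that $\cN(\Lambda)=W\Lambda^q+o(\Lambda^q)$ as $\Lambda\to\infty$. If $\Omega$ is Lipschitz, the remainder is $O(\Lambda^{q-1/2}\log\Lambda)$ \cite{NS}.
\item \emph{The heat kernel bound} \cite{Da}. We have $\sum_le^{-\tau\Lambda_l}\phi_l(x)^2\le(4\pi\tau)^{-q}$ for $\tau>0$. With $\tau=1/\Lambda$ this gives
\begin{equation}\label{heat}
\sum_{\Lambda_l\le\Lambda}\phi_l(x)^2\le e\,(4\pi)^{-q}\Lambda^q,\qquad x\in\Omega,\quad\Lambda>0 .
\end{equation}
\item \emph{The Cwikel--Lieb--Rozenblum inequality} \cite{FLW}. If $0\le V\in L^q(\Omega)$, then every subspace of $H_0^1(\Omega)$ on which $\|\varphi\|^2-\int_\Omega V\varphi^2dx$ is negative definite has dimension at most $C_N\int_\Omega V^qdx$.
\end{itemize}

\section{Product classes and the minimax level}\label{sec2}

\subsection{Cohomological minimax values}

Let $M$ be a closed smooth manifold and $0\ne\xi\in H^p(M)$. For a continuous function $f:M\to\R$, define
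\[
\ell(\xi,f)=\inf\big\{b\in\R:\ \xi|_{\{f<b\}}\ne0\big\}\in[\min f,\max f].
\]

\begin{lemma}\label{lem:top}
\begin{itemize}
\item[(i)] $|\ell(\xi,f)-\ell(\xi,\tilde f)|\le\max_M|f-\tilde f|$.
\item[(ii)] A Morse function $f$ has a critical point of index $p$ at the level $\ell(\xi,f)$.
\item[(iii)] If classes $\eta_1,\dots,\eta_k$ vanish on open sets $O_1,\dots,O_k$ respectively, then their product vanishes on $O_1\cup\dots\cup O_k$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from the inclusions between sublevel sets. For (ii), write $\ell=\ell(\xi,f)$. For every $\delta>0$ the class $\xi$ is nonzero on $\{f\le\ell+\delta\}$ and zero on $\{f\le\ell-\delta\}$. Thus the $p$-th cohomology of this pair is nonzero, and the claim follows from Morse theory \cite{Mi} by taking $\delta$ small. For (iii), lift $\eta_j$ to $H^*(M,O_j)$. The product then lifts to $H^*(M,\bigcup_jO_j)$.
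\end{proof}

Let $\PP_n$ be the projective space of $H_n$. Then $H^*(\PP_n)=\mathbb Z_2[x]/(x^n)$, and the class $x$ restricts to the corresponding class of $\PP_l$ for $l\le n$. The next lemma says that functions with large $L^4$ norm carry few powers of $x$, uniformly in $n$.

\begin{lemma}\label{lem:thin}
There is $C_*=C_*(\Omega)$ such that, for all $n\ge1$, $\rho>0$ and integers $r>C_*\rho^{N/4}$, the class $x^r$ vanishes on the open set
\[
Z_\rho=\Big\{[w]\in\PP_n:\ \|w\|^4<\rho\int_\Omega w^4dx\Big\}.
\]
\end{lemma}

\begin{proof}
In this proof we normalize by $\|w\|=1$. Let $h([w])=-\frac14\int_\Omega w^4dx$, so that $Z_\rho=\{h<-1/(4\rho)\}$, and let $A=\{h\le-1/(8\rho)\}$.

Let $[w]\in A$ be a critical point of $h$, and put $Q=\int_\Omega w^4dx\ge1/(2\rho)$. The Hessian of $h$ at $[w]$ is the restriction of
\[
\varphi\mapsto Q\|\varphi\|^2-3\int_\Omega w^2\varphi^2dx
\]
to the tangent space. On a subspace where it is nonpositive, the form $\|\varphi\|^2-4Q^{-1}\int_\Omega w^2\varphi^2dx$ is negative definite. By the Cwikel--Lieb--Rozenblum and H\"older inequalities, the dimension of such a subspace is at most
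\[
CQ^{-N/2}\int_\Omega|w|^Ndx\le CQ^{-N/4}\le C_*\rho^{N/4}.
\]

Now take a Morse function $\tilde h$ close to $h$ in $C^2(\PP_n)$. By compactness, all its critical points in $A$ have index at most $C_*\rho^{N/4}$. Choose a regular value $b$ of $\tilde h$ with $Z_\rho\subset\{\tilde h\le b\}\subset A$. The set $\{\tilde h\le b\}$ has the homotopy type of a CW complex of dimension at most $C_*\rho^{N/4}$ \cite{Mi}. Hence $x^r$ vanishes on it, and so on $Z_\rho$.
\end{proof}

\subsection{The truncated energy}

Let $g$ be the convolution of $s\mapsto\max\{\frac12-s,\frac14\}$ with an even, nonnegative mollifier supported in $[-\frac18,\frac18]$. Then $g$ is smooth, convex and nonincreasing, and
\[
g(s)=\tfrac12-s\ \text{ for }s\le\tfrac18,\qquad g(s)=\tfrac14\ \text{ for }s\ge\tfrac38 .
\]
For $\vec u\ne0$ we write $K=K(\vec u)$, $P=P(\vec u)$, $s=P/K$, and define
\[
\Psi(\vec u)=Kg(s),\qquad \sigma=-g'(s),\qquad \alpha=2\big(g(s)+s\sigma\big).
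\]
We have $(g-sg')'=-sg''\le0$, because $g''$ is supported in $[\frac18,\frac38]$. Therefore
\begin{equation}\label{alpha}
\tfrac12\le\alpha\le1,\qquad0\le\sigma\le1,\qquad\text{and}\qquad\alpha=\sigma=1\ \text{ if }s\le\tfrac18 .
\end{equation}
Since $g\ge\frac14$ and $|g(s)-\frac12|\le|s|$,
\begin{equation}\label{coercive}
\Psi\ge\tfrac14K,\qquad|\Psi-\tfrac12K|\le|P| .
\end{equation}
Direct differentiation gives
\begin{equation}\label{derivs}
\Psi'=\frac\alpha2K'-\sigma P',\qquad
\Psi''=\frac\alpha2K''-\sigma P''+\frac{g''(s)}{K}\,(P'-sK')\otimes(P'-sK').
\end{equation}

\subsection{The minimax level and its asymptotics}

Fix $\vec\theta,\vec c_0\in(0,\infty)^m$, and let $\vec v$ and $\vec c(t)$ be as in \eqref{line}. From here until the end of the proof of Proposition \ref{prop:main}, constants depend only on $\Omega$, $B$, $\vec\theta$ and $\vec c_0$. The parameter $a$ is larger than a threshold depending only on the same data. Put
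\[
L=2\Big(\sum_i\theta_i^q\Big)^{1/q},\qquad
\ep=\ep(a)=a^{-1/4}+a^{-q}\sup_{\Lambda\le La}\big|\cN(\Lambda)-W\Lambda_+^q\big| .
\]
By Weyl's law, $\ep(a)\to0$ as $a\to\infty$, and $\ep(a)=O(a^{-1/4})$ if $\Omega$ is Lipschitz. Let
\[
k_i=\cN(a\theta_i),\qquad p=k_1+\dots+k_m,
\]
and let $n\ge\cN(La)$ be any integer. No constant below depends on $n$.

Let $\MM=(\PP_n)^m$, with projections $\pi_i:\MM\to\PP_n$, and let $x_i=\pi_i^*x$. Since $k_i<n$, the class
\[
\xi=x_1^{k_1}\cdots x_m^{k_m}\in H^p(\MM)
\]
is nonzero. Write a point of $\MM$ as $z=([w_1],\dots,[w_m])$ with $\int_\Omega w_i^2dx=1$, and associate with $(t,z)$ the function
\begin{equation}\label{u}
\vec u=\big(\sqrt{c_1(t)}\,w_1,\dots,\sqrt{c_m(t)}\,w_m\big)\in S_{\vec c(t)}\cap(H_n)^m .
\end{equation}
The functional $\Psi$ is even in each component, so $f_t(z)=f(t,z)=\Psi(\vec u)$ is a smooth function on $[0,1]\times\MM$. We set $\ell(t)=\ell(\xi,f_t)$.

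\begin{proposition}\label{prop:level}
For all $t\in[0,1]$,
\[
\Big|\ell(t)-\frac a2\,\vec c(t)\cdot\vec\theta\Big|\le C\ep a .
\]
\end{proposition}

\begin{proof}
Take $\rho=a^{3/2}$ and $r=\lfloor C_*\rho^{N/4}\rfloor+1$. Since $q\ge3/2$, we have $r\le Ca^{3q/4}\le C\ep a^q$. In particular $r<k_i$. If $C_1$ is a large constant, the definition of $\ep$ gives
\[
\cN(a\theta_i-C_1\ep a)\le k_i-r,\qquad k_i+r+1\le\cN(a\theta_i+C_1\ep a)\le n .
\]
Hence
\begin{equation}\label{eigen}
a\theta_i-C_1\ep a\le\Lambda_{k_i-r+1}\le\Lambda_{k_i+r+1}\le a\theta_i+C_1\ep a .
\end{equation}
Let $Z_i=\pi_i^{-1}(Z_\rho)$. By Lemma \ref{lem:thin}, $x_i^r$ vanishes on $Z_i$. If $z\notin\bigcup_iZ_i$, then $\int_\Omega u_i^4dx\le\|u_i\|^4/\rho$ for all $i$. By \eqref{coercive} and the Cauchy--Schwarz inequality,
\begin{equation}\label{small}
\big|f_t(z)-\tfrac12K(\vec u)\big|\le|P(\vec u)|\le\frac{\bar\beta}{4}\,a^{-3/2}K(\vec u)^2\qquad\text{for }z\notin\bigcup_iZ_i .
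\end{equation}
Write $b_\pm=\frac a2\vec c(t)\cdot\vec\theta\pm C_2\ep a$, with $C_2$ a large constant.

\smallskip
\emph{Step 1: the lower bound.} Let $U_i=\{z\in\MM:\|w_i\|^2<\Lambda_{k_i-r+1}\}$. On $U_i$ the orthogonal projection of $w_i$ onto $H_{k_i-r}$ is nonzero. A linear homotopy therefore deforms $\pi_i|_{U_i}$ to a map into $\PP_{k_i-r}$, and $x_i^{k_i-r}$ vanishes on $U_i$. By Lemma \ref{lem:top}(iii), $\xi$ vanishes on $O=\bigcup_i(U_i\cup Z_i)$.

Suppose that $f_t(z)<b_-$ and $z\notin O$. Then $K(\vec u)\le4f_t(z)\le2a\,\vec c(t)\cdot\vec\theta$. By \eqref{eigen} and \eqref{small},
\[
f_t(z)\ge\frac12\sum_ic_i(t)\Lambda_{k_i-r+1}-Ca^{1/2}\ge\frac a2\vec c(t)\cdot\vec\theta-C\ep a,
\]
where $C$ does not depend on $C_2$. This is a contradiction for $C_2$ large. Thus $\{f_t<b_-\}\subset O$, and $\ell(t)\ge b_-$.

\smallskip
\emph{Step 2: the upper bound.} Let $\MM'=\prod_i\PP_{k_i+r+1}\subset\MM$. The class $\xi\,x_1^r\cdots x_m^r$ is nonzero on $\MM'$. On $\MM'$ we have $K(\vec u)\le\sum_ic_i(t)\Lambda_{k_i+r+1}$. So, for $C_2$ large, \eqref{eigen} and \eqref{small} give
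\[
\MM'\subset\{f_t<b_+\}\cup Z_1\cup\dots\cup Z_m .
\]
If $\xi$ vanished on $\{f_t<b_+\}$, then $\xi\,x_1^r\cdots x_m^r$ would vanish on $\MM'$ by Lemma \ref{lem:top}(iii). Hence $\ell(t)\le b_+$.
\end{proof}

\section{A general framework for differentiating minimax levels}\label{sec3}

We need critical points that carry information on the derivative of the level and on the Morse index at the same time. In this section $M$ is any closed smooth manifold, $0\ne\xi\in H^p(M)$, and $f\in C^\infty([0,1]\times M)$. We write $f_t=f(t,\cdot)$ and $\ell(t)=\ell(\xi,f_t)$. The Morse index of a critical point is the number of negative eigenvalues of its Hessian. Define
\[
\cK_t=\big\{z\in M:\ df_t(z)=0,\ f_t(z)=\ell(t),\ z\text{ has Morse index at most }p\big\}.
\]

\begin{proposition}\label{prop:der}
For every $t\in[0,1]$ the set $\cK_t$ is compact and nonempty. The function
\[
D(t)=\max_{z\in\cK_t}\partial_tf(t,z)
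\]
is bounded and upper semicontinuous, and
\begin{equation}\label{integral}
\ell(1)-\ell(0)\le\int_0^1D(t)\,dt .
\end{equation}
\end{proposition}

\begin{proof}
The function $\ell$ is Lipschitz by Lemma \ref{lem:top}(i), and the Morse index is lower semicontinuous. Hence $\{(t,z):z\in\cK_t\}$ is compact. It therefore suffices to prove \eqref{integral} and to show that $\cK_t\ne\emptyset$ for almost every $t$.

Embed $M$ in a Euclidean space. For each $t$, the function $z\mapsto f_t(z)+y\cdot z$ is Morse for almost every vector $y$ \cite{GP}. The pairs $(t,y)$ with this property form an open set. By Fubini's theorem there are $y_j\to0$ such that $f_t^j(z)=f_t(z)+y_j\cdot z$ is Morse for almost every $t$. The functions $\ell_j(t)=\ell(\xi,f_t^j)$ are uniformly Lipschitz and converge uniformly to $\ell$.

Fix $t\in(0,1)$ such that, for all $j$, the function $f_t^j$ is Morse and $\ell_j$ is differentiable at $t$. Almost every $t$ has this property. For fixed $j$ and $\tau$ near $t$, the critical points of $f_\tau^j$ are nondegenerate and form finitely many smooth curves, each of constant index. By Lemma \ref{lem:top}(ii), $\ell_j(\tau)$ is the value of $f_\tau^j$ on one of the curves of index $p$. A single curve $z_j(\tau)$ serves for a sequence of values $\tau\to t$ with $\tau\ne t$, and by continuity it serves for $\tau=t$ too. Comparing difference quotients along this sequence, we get
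\[
\ell_j'(t)=\frac{d}{d\tau}\Big|_{\tau=t}f_\tau^j(z_j(\tau))=\partial_tf(t,z_j(t)).
\]
Since $f_t^j\to f_t$ in $C^2(M)$, every limit point of the sequence $z_j(t)$ lies in $\cK_t$. Thus $\cK_t\ne\emptyset$ and $\limsup_j\ell_j'(t)\le D(t)$. Now \eqref{integral} follows from $\ell_j(1)-\ell_j(0)=\int_0^1\ell_j'\,dt$ and Fatou's lemma, the derivatives being uniformly bounded.
\end{proof}

\section{Morse index, Lagrange multipliers, and removal of the truncation}\label{sec4}

We return to the function $f$ on $[0,1]\times\MM$ of Section \ref{sec2}. Let $z\in\cK_t$, and let $\vec u$ be given by \eqref{u}. Then $\vec u$ is a critical point of $\Psi$ on $S_{\vec c(t)}\cap(H_n)^m$, with the same Morse index as $z$. By \eqref{derivs}, and since $\alpha>0$, there is $\vec\nu\in\R^m$ such that
\begin{equation}\label{galerkin}
\alpha\int_\Omega\nabla u_i\cdot\nabla\varphi\,dx-\sigma\sum_j\beta_{ij}\int_\Omega u_j^2u_i\varphi\,dx=\alpha\nu_i\int_\Omega u_i\varphi\,dx
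\qquad\text{for all }\varphi\in H_n\text{ and all }i .
\end{equation}
Taking $\varphi=u_i$ gives $\partial_i\Psi(\vec u)[u_i]=\alpha\nu_ic_i(t)$. For fixed $z$ we have $\partial_tu_i=v_iu_i/(2c_i(t))$, and so
\begin{equation}\label{slope}
\partial_tf(t,z)=\frac\alpha2\,\vec v\cdot\vec\nu .
\end{equation}
Summing the same identities over $i$ gives $\alpha\,\vec c(t)\cdot\vec\nu=\alpha K-4\sigma P$. Also $2\Psi=\alpha K-2\sigma P$ by the definition of $\alpha$. Therefore
\begin{equation}\label{defect}
2\sigma P=2\ell(t)-\alpha\,\vec c(t)\cdot\vec\nu .
\end{equation}

The next estimate uses only the masses of $\vec u$. This is why no condition on $B$ is needed.

\begin{lemma}\label{lem:index}
For every $t\in[0,1]$ and $z\in\cK_t$,
\[
\sum_i(\nu_i/a)_+^q\le\sum_i\theta_i^q+C\ep .
\]
\end{lemma}

\begin{proof}
By \eqref{derivs}, the constrained Hessian of $\Psi$ at $\vec u$ is
\[
\mathcal Q(\vec\varphi)=\alpha\sum_i\Big(\|\varphi_i\|^2-\nu_i\int_\Omega\varphi_i^2dx\Big)-\sigma P''(\vec u)[\vec\varphi,\vec\varphi]+\frac{g''(s)}K\big((P'-sK')[\vec\varphi]\big)^2,
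\]
on the space of $\vec\varphi\in(H_n)^m$ with $\int_\Omega u_i\varphi_i\,dx=0$ for all $i$. Moreover
\[
\big|P''(\vec u)[\vec\varphi,\vec\varphi]\big|=\Big|\sum_{i,j}\beta_{ij}\int_\Omega\big(u_j^2\varphi_i^2+2u_iu_j\varphi_i\varphi_j\big)dx\Big|\le\mathcal T(\vec\varphi):=3\bar\beta\int_\Omega|\vec u|^2|\vec\varphi|^2dx .
\]
Put $\tilde\nu_i=\min\{\nu_i,La\}$ and $l_i=\cN(\tilde\nu_i-a^{1/2})\le n$. Let $Y=H_{l_1}\times\dots\times H_{l_m}$, with $H_0=\{0\}$. As $\alpha\ge\frac12$, the first term of $\mathcal Q$ is at most $-\frac12a^{1/2}\int_\Omega|\vec\varphi|^2dx$ on $Y$.

By \eqref{heat}, the trace of the nonnegative form $\mathcal T$ on $Y$, with respect to the $L^2$ product, is at most
\[
3m\bar\beta\int_\Omega|\vec u|^2\sum_{\Lambda_l\le La}\phi_l^2\,dx\le Ca^q .
\]
So at most $Ca^{q-1/2}$ of its eigenvalues are greater than or equal to $\frac12a^{1/2}$. Let $Y'\subset Y$ be the span of the remaining eigenvectors. Impose on $Y'$ the $m$ tangency conditions and the condition $(P'-sK')[\vec\varphi]=0$. On the resulting subspace $\mathcal Q$ is negative definite. Since the Morse index is at most $p$,
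\[
\sum_i\cN(\tilde\nu_i-a^{1/2})\le\sum_i\cN(a\theta_i)+Ca^{q-1/2}+m+1 .
\]
Now use the definition of $\ep$ and the inequality $(\tilde\nu_i)_+^q\le(\tilde\nu_i-a^{1/2})_+^q+Ca^{q-1/2}$. We obtain
\[
\sum_i(\tilde\nu_i/a)_+^q\le\sum_i\theta_i^q+C\ep .
\]
For large $a$ the right-hand side is less than $L^q$. Hence $\tilde\nu_i=\nu_i$ for all $i$, and the lemma follows.
\end{proof}

The following lemma is the central step. It bounds the slope \eqref{slope} from above, and shows that a critical point of nearly maximal slope solves the untruncated equations with the desired multipliers.

\begin{lemma}\label{lem:rigid}
Let $t\in[0,1]$ and $z\in\cK_t$. Then
\begin{equation}\label{upper}
\partial_tf(t,z)\le\frac a2\big(\vec v\cdot\vec\theta+C_0\ep\big)
\end{equation}
for a constant $C_0$. If in addition
\begin{equation}\label{near}
\partial_tf(t,z)\ge\frac a2\big(\vec v\cdot\vec\theta-\ep^{1/2}\big),
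\end{equation}
then $|\vec\nu-a\vec\theta|\le C\ep^{1/4}a$ and $\alpha=\sigma=1$.
\end{lemma}

\begin{proof}
For $y\in\R$ let
\[
\Delta_i(y)=y_+^q-\theta_i^q-q\,v_i\,(y-\theta_i).
\]
Since $v_i=\theta_i^{q-1}$ and $q>1$, this is a convex function with $\Delta_i(\theta_i)=\Delta_i'(\theta_i)=0$ and $\Delta_i''(\theta_i)>0$. Hence there is $\kappa>0$ such that
\[
\Delta_i(y)\ge\kappa\min\{|y-\theta_i|^2,|y-\theta_i|\}\qquad\text{for all }y\in\R .
\]
Put $\vec y=\vec\nu/a$. Lemma \ref{lem:index} gives
\begin{equation}\label{convex}
0\le\sum_i\Delta_i(y_i)\le C\ep+q\,\vec v\cdot(\vec\theta-\vec y).
\end{equation}
In particular $\vec v\cdot\vec y\le\vec v\cdot\vec\theta+C_0\ep$. The right-hand side is positive and $0<\alpha\le1$, so $\alpha\,\vec v\cdot\vec y$ satisfies the same bound. By \eqref{slope}, this is \eqref{upper}.

Assume \eqref{near}. Then $\alpha\,\vec v\cdot\vec y\ge\vec v\cdot\vec\theta-\ep^{1/2}>0$. It follows that
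\[
\vec v\cdot\vec y\ge\vec v\cdot\vec\theta-\ep^{1/2},\qquad
\alpha\ge\frac{\vec v\cdot\vec\theta-\ep^{1/2}}{\vec v\cdot\vec\theta+C_0\ep}\ge1-C\ep^{1/2}.
\]
By \eqref{convex}, $\sum_i\Delta_i(y_i)\le C\ep^{1/2}$, and so $|\vec y-\vec\theta|\le C\ep^{1/4}$. Inserting these estimates and Proposition \ref{prop:level} into \eqref{defect}, we find
\begin{equation}\label{Psmall}
|\sigma P|\le C\ep^{1/4}a .
\end{equation}
Suppose that $s=P/K>\frac18$. Then $g(s)\le\frac38$. For large $a$ we have $\alpha\ge\frac78$, so
\[
\sigma s=\frac\alpha2-g(s)\ge\frac1{16},\qquad K=\frac{\ell(t)}{g(s)}\ge\ell(t).
\]
Hence $\sigma P=\sigma sK\ge\ell(t)/16\ge a/C$ by Proposition \ref{prop:level}. This contradicts \eqref{Psmall} for large $a$. Therefore $s\le\frac18$, and $\alpha=\sigma=1$ by \eqref{alpha}.
\end{proof}

\begin{proposition}\label{prop:galerkin}
For every $n\ge\cN(La)$ there is a closed set $T^n\subset[0,1]$, of measure at least $1-C\ep^{1/2}$, with the following property. For each $t\in T^n$ there are $\vec u\in S_{\vec c(t)}\cap(H_n)^m$ and $\vec\nu\in\R^m$ that satisfy \eqref{galerkin} with $\alpha=\sigma=1$, together with
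\[
K(\vec u)\le Ca,\qquad|\vec\nu-a\vec\theta|\le C\ep^{1/4}a .
\]
\end{proposition}

\begin{proof}
Let $D$ be as in Proposition \ref{prop:der}, and put $D^*=\frac a2(\vec v\cdot\vec\theta+C_0\ep)$. By \eqref{upper}, $D\le D^*$ on $[0,1]$. By Propositions \ref{prop:der} and \ref{prop:level},
\[
\int_0^1D(t)\,dt\ge\ell(1)-\ell(0)\ge\frac a2\,\vec v\cdot\vec\theta-C\ep a .
\]
Thus the nonnegative function $D^*-D$ has integral at most $C\ep a$. Let
\[
T^n=\Big\{t\in[0,1]:\ D(t)\ge\frac a2\big(\vec v\cdot\vec\theta-\ep^{1/2}\big)\Big\}.
\]
This set is closed, since $D$ is upper semicontinuous. Outside it we have $D^*-D\ge\frac12\ep^{1/2}a$, so its complement has measure at most $C\ep^{1/2}$. For $t\in T^n$ some $z\in\cK_t$ satisfies \eqref{near}, and Lemma \ref{lem:rigid} applies. Finally, $K(\vec u)\le4\ell(t)\le Ca$ by \eqref{coercive}.
\end{proof}

\section{Sign-changing normalized solutions}\label{sec5}

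We first pass to the limit in the dimension. Strong convergence in $H_0^1$ is not needed.

\begin{lemma}\label{lem:weak}
Let $B^n\to B$, $\vec\la^n\to\vec\la$ and $\vec c^{\,n}\to\vec c\in(0,\infty)^m$. Let $\vec u^n\in S_{\vec c^{\,n}}$ satisfy $K(\vec u^n)\le R$. Assume that for every $l$ and all large $n$,
\[
\int_\Omega\big(\nabla u_i^n\cdot\nabla\varphi+\la_i^nu_i^n\varphi\big)dx=\sum_j\beta_{ij}^n\int_\Omega(u_j^n)^2u_i^n\varphi\,dx\qquad\text{for all }\varphi\in H_l\text{ and all }i .
\]
Then \eqref{main} has a solution $(\vec u,\vec\la)$ with $K(\vec u)\le R$.
\end{lemma}

\begin{proof}
Along a subsequence, $\vec u^n\to\vec u$ weakly in $H_0^1$ and strongly in $L^2$ and $L^3$. Hence $\vec u\in S_{\vec c}$ and $K(\vec u)\le R$. Functions in $H_l$ are bounded by \eqref{heat}, so we may pass to the limit in the equations. Since $u_j^2u_i\in L^{4/3}\subset H^{-1}$ and $\bigcup_lH_l$ is dense in $H_0^1(\Omega)$, the limit solves \eqref{main}.
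\end{proof}

\begin{lemma}\label{lem:sign}
Let $(\vec u,\vec\la)$ solve \eqref{main}. If $u_i$ does not take both signs in some ball of radius $R$ contained in $\Omega$, then
\[
-\la_i\le C_N\Big(R^{-2}+R^{-N}\bar\beta\sum_jc_j\Big).
\]
\end{lemma}

\begin{proof}
We have $-\Delta u_i=(V_i-\la_i)u_i$ with $V_i=\sum_j\beta_{ij}u_j^2\in L^{N/2}(\Omega)$. By the Brezis--Kato theorem \cite{BK} and elliptic regularity, $\vec u$ is smooth in $\Omega$. Since $c_i>0$, unique continuation shows that $u_i$ does not vanish identically in the ball. Replacing $u_i$ by $-u_i$ if necessary, the strong maximum principle gives $u_i>0$ there.

Choose a smooth function $\varphi$ with compact support in the ball such that $\int\varphi^2dx=1$, $\|\varphi\|^2\le C_NR^{-2}$ and $\varphi^2\le C_NR^{-N}$. Testing the equation with $\varphi^2/u_i$ gives
\[
\int_\Omega(V_i-\la_i)\varphi^2dx=\int_\Omega\nabla u_i\cdot\nabla\frac{\varphi^2}{u_i}\,dx\le\|\varphi\|^2 .
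\]
The claim follows from $\int_\Omega|V_i|\,dx\le\bar\beta\sum_jc_j$.
\end{proof}

\begin{proposition}\label{prop:main}
For every large $a$ there is a measurable set $T_a\subset[0,1]$, of measure at least $1-C\ep(a)^{1/2}$, with the following property. For each $t\in T_a$, problem \eqref{main} with masses $\vec c(t)$ has a solution such that
\[
|\vec\la+a\vec\theta|\le C\ep(a)^{1/4}a,
\]
and each of its components changes sign in every ball of radius $Ca^{-1/N}$ contained in $\Omega$. In particular the solution is sign-changing.
\end{proposition}

\begin{proof}
Let $T_a$ be the set of $t$ that belong to infinitely many of the sets $T^n$ of Proposition \ref{prop:galerkin}. By Fatou's lemma its complement has measure at most $C\ep^{1/2}$. For $t\in T_a$, take the corresponding approximate solutions, put $\vec\la^n=-\vec\nu^{\,n}$, and pass to a subsequence along which $\vec\la^n$ converges. Lemma \ref{lem:weak} gives a solution with the stated bound on $\vec\la$.

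In particular $-\la_i\ge a\theta_i/2$ for all $i$. Take $R=C_3a^{-1/N}$ with $C_3$ large. For large $a$, the right-hand side in Lemma \ref{lem:sign} is then less than $a\theta_i/2$, and $\Omega$ contains balls of radius $R$.
\end{proof}

We can now prove the existence theorems.

\begin{proof}[Proof of Theorem \ref{thm1}]
Given $\vec c$, put $\theta_i=c_i^{1/(q-1)}$, so that $\vec v=\vec c$. Take $\vec c_0=\tau\vec c$ with $\tau>0$ rational; then $\vec c(t)=(\tau+t)\vec c$. Choose $a_j\to\infty$ with $\sum_j\ep(a_j)^{1/2}<\infty$. By the Borel--Cantelli lemma, almost every $t\in[0,1]$ lies in $T_{a_j}$ for all large $j$. For such $t$, Proposition \ref{prop:main} gives sign-changing solutions with $\vec\la_j/a_j\to-\vec\theta$. Testing \eqref{main} with $\vec u_j$ yields
\[
4E(\vec u_j)=K(\vec u_j)-\vec\la_j\cdot\vec c(t)\to+\infty .
\]
The intervals $[\tau,\tau+1]$ cover $(0,\infty)$, which proves the first assertion.

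Let $G$ be the set of pairs $(B,\vec c)$ such that, for every integer $l$, problem \eqref{main} has a solution with $-\la_i\ge l$ for all $i$. By Lemma \ref{lem:sign} and the energy identity above, $G$ is exactly the set of pairs for which the required sequence exists. For fixed integers $l$ and $R$, the pairs admitting a solution with $l\le-\la_i\le R$ for all $i$ and $K(\vec u)\le R$ form a relatively closed set, by Lemma \ref{lem:weak}. Hence $G$ is a Borel set.

We have shown that $(B,t\vec c)\in G$ for almost every $t>0$, for every pair $(B,\vec c)$. Integration in polar coordinates gives (i). If $\vec u$ solves \eqref{main} for $(B,t\vec c)$, then $t^{-1/2}\vec u$ solves it for $(tB,\vec c)$ with the same multipliers. So $(tB,\vec c)\in G$ for almost every $t>0$, and polar coordinates in the space of symmetric matrices give (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
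Now $\ep(a)=O(a^{-1/4})$. For $a_j=j^{16}$ we have $\ep(a_j)^{1/2}=O(j^{-2})$, so almost every $t\in[0,1]$ lies in $T_{a_j}$ for all large $j$. Given a large $a$, choose $j$ with $a_j\le a<a_{j+1}$. Then $a-a_j\le Ca^{15/16}$ and $\ep(a_j)^{1/4}a_j\le Ca^{15/16}$. The solution given by Proposition \ref{prop:main} for $a_j$ has the required properties.
\end{proof}

\section{Limit behavior of the Lagrange multipliers}\label{sec6}

\begin{proof}[Proof of Theorem \ref{thm2}]
\emph{Step 1: a fixed direction.} For $\vec\theta\in(0,\infty)^m$, let $G_{\vec\theta}$ be the set of $\vec c\in(0,\infty)^m$ with the following property: for every integer $l\ge1$ and all large integers $a$, problem \eqref{main} has a solution with $|\vec\la+a\vec\theta|\le a/l$. As in the proof of Theorem \ref{thm1}, Lemma \ref{lem:weak} shows that $G_{\vec\theta}$ is a Borel set.

The part of any line parallel to $\vec v$ that lies in $(0,\infty)^m$ is covered by countably many segments of the form \eqref{line}. By Theorem \ref{thm3}, almost every point of it belongs to $G_{\vec\theta}$. By Fubini's theorem, $G_{\vec\theta}$ has full measure.

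\smallskip
\emph{Step 2: all directions.} Almost every $\vec c$ belongs to $G_{\vec\theta}$ for all $\vec\theta\in(0,\infty)^m\cap\mathbb Q^m$. Fix such a $\vec c$, and let $0<\delta<1$. Choose a finite set $\Theta\subset(0,\infty)^m\cap\mathbb Q^m$ such that every unit vector of $[0,\infty)^m$ is within distance $\delta$ of $\Theta$. Choose $l$ so that $1/l$ is less than $\delta$ and less than half of every coordinate of every element of $\Theta$.

Let $\vec\omega\in[0,\infty)^m$ have large norm. Put $a=\lfloor|\vec\omega|\rfloor$ and take $\vec\theta\in\Theta$ within distance $\delta$ of $\vec\omega/|\vec\omega|$. There is a solution with $|\vec\la+a\vec\theta|\le a/l$. It satisfies $-\la_i\ge a\theta_i/2$ for all $i$, so it is sign-changing by Lemma \ref{lem:sign}. Therefore
\[
\operatorname{dist}\big(\vec\omega,\Sigma(\vec c)\big)\le|\vec\omega-a\vec\theta|+\frac al\le2\delta|\vec\omega|+2 .
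\]
Since $\delta$ is arbitrary, the theorem follows.
\end{proof}

\end{document}
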